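\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\cB}{\mathcal B}\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}
\newcommand{\one}{\mathbf 1}

\title{Cores of $k$-distant convex games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cooperative game is $k$-distant convex if the convexity inequality holds for all pairs of coalitions that differ in at least $k$ players. Bando, Hirai, Imamura, and Mizutani characterized core nonemptiness for $k=3$ and left $k\ge4$ open. We give a characterization for every $k$. With $n\ge 2k-2$ players, the core is nonempty if and only if one efficient allocation satisfies all coalitions with at most $k-2$ members, and a possibly different one satisfies all coalitions with at most $k-2$ nonmembers. We determine all pairs $(k,n)$ for which this equivalence holds. For $k=4$ it yields an explicit irredundant system of $O(n^3)$ inequalities. For $k\ge5$ the number of inequalities required is $n^{\lfloor (k-3)/2\rfloor n}e^{O(n)}$. We also find a core allocation from $O(n^{k-2})$ coalition worths. For $k=3$ it is given by a closed formula that can be evaluated in linear time.
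\end{abstract}

\section{Introduction}

A transferable utility (TU) game has a nonempty core exactly when it satisfies one linear inequality for each minimal balanced collection \citep{Bon63,Sha67}. There are very many such collections, so it is useful to know when most of them can be ignored. All of them can be ignored in a \emph{convex game} \citep{Sha71}, in which
\begin{equation}\label{eq:convex}
v(S\cup T)+v(S\cap T)\ge v(S)+v(T)
\end{equation}
holds for all coalitions $S$ and $T$. Convexity, however, does not survive simple organizational costs.

\begin{example}\label{ex:cost}
Let $(N,v)$ be convex and let $1\le h<|N|$. Suppose that up to $h$ players can coordinate informally, while a larger team must hire a manager at cost $c>0$. The net worth is $v'(S)=v(S)$ if $|S|\le h$, and $v'(S)=v(S)-c$ otherwise. Then $v'$ can violate \eqref{eq:convex}, but only when $|S|,|T|\le h$. The case $h=1$ is the opening example of \citet{BHIMa}.
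\end{example}

Following \citet{Miz24}, a game is called \emph{$k$-distant convex} if \eqref{eq:convex} holds whenever $S$ and $T$ differ in at least $k$ players. Example~\ref{ex:cost} has this property with $k=2h+1$. \citet{BHIMa} prove that a $3$-distant convex game with $n$ players and $v(N)\ge\sum_i v(\{i\})$ has a nonempty core if and only if
\begin{equation}\label{eq:BHIM}
(n-1)\,v(N)\ge\sum_{i\in N}v(N\setminus\{i\}).
\end{equation}
They also construct a core allocation in $O(n^2)$ time, and they ask for conditions and constructions when $k\ge4$. We answer this question with three groups of results.

First, we extend their characterization to every $k$ (Theorem~\ref{thm:main}). Core nonemptiness splits into two \emph{independent} tests, one for the coalitions with at most $k-2$ members and one for those with at most $k-2$ nonmembers. We find exactly the numbers of players for which the splitting is valid, and we show that no coalition can be left out of either test. The proof rests on a decomposition theorem for arbitrary TU games (Theorem~\ref{thm:decomp}), which weakens the convexity assumption even for $k=3$.

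Second, we determine how many inequalities a characterization must contain (Theorem~\ref{thm:count}). For $k=4$ and $n\ge5$ we list them all. For each $k\ge5$ we determine their number up to a factor $e^{O(n)}$, and it is superexponential. Thus a short system of linear inequalities in the spirit of \eqref{eq:BHIM} exists only for $k\le4$.

Third, we construct core allocations. For $k=3$ we give a closed formula, which reduces the running time from $O(n^2)$ to the optimal $O(n)$ (Theorem~\ref{thm:formula}). For each $k\ge4$ we give a strongly polynomial algorithm that reads a fixed list of $O(n^{k-2})$ worths (Theorem~\ref{thm:list}). No fixed list of smaller order can even decide nonemptiness.

After a review of earlier work, Section~\ref{sec:model} sets up the notation and Section~\ref{sec:main} states the results. Section~\ref{sec:app} gives two applications, and Section~\ref{sec:conc} lists what remains open. Proofs not given in the text are in the Appendix.

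\subsection{Related literature}

The closest work is \citet{BHIMa}. Their proof uncrosses an optimal dual solution and then compares the density of one coalition inside and outside another. Our notion of negative correlation is that comparison in symmetric form. Writing it as an inner product lets us separate whole families of coalitions at once. \citet{BHIMb} characterize when a marginal worth vector of a $3$-distant convex game is in the core, and they find such a vector in linear time for the subclass of $2/3$-convex games. Our formula uses the local quantities in their characterization, but it also covers games whose core contains no marginal worth vector.

\citet{Miz24} minimizes $k$-distant submodular functions in polynomial time for fixed $k$. His Lemma~3.1 confines an optimal dual solution to the sets within distance $k-2$ of an initial segment of an ordering. This gives a polynomial-time algorithm for the core that uses on the order of $n^{k-1}$ coalitions. Applied with equal weights, his argument also shows that the core is nonempty when a \emph{single} efficient allocation satisfies the small and the large coalitions together. The new content of Theorem~\ref{thm:main} is that the two groups can be treated separately, together with the exact range in which this is so. We reuse his pairing argument in the proof of Theorem~\ref{thm:list}.

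For unrestricted games, the inequality of every minimal balanced collection other than $\{N\}$ is needed \citep{Sha67}. See \citet{GGM25} for the geometry of the cone of balanced games and \citet{BZ25} for the enumeration of these collections. Theorem~\ref{thm:count} treats the corresponding questions for $k$-distant convex games.

\section{Model}\label{sec:model}

Throughout, $N=\{1,\dots,n\}$ and $n\ge k\ge3$. (For $n<k$, $k$-distant convexity is vacuous.) A \emph{game} is a function $v:2^N\to\mathbb R$ with $v(\emptyset)=0$. We write $\cP$ for the family of nonempty proper subsets of $N$, $\chi_S$ for the characteristic vector of $S$, $\one=\chi_N$, and $x(S)=\sum_{i\in S}x_i$. We put $M_i=v(N)-v(N\setminus\{i\})$. Constants in $O(\cdot)$ may depend on $k$. For $\cF\subseteq\cP$, let
\[
C(v;\cF)=\{x\in\mathbb R^N\mid x(N)=v(N),\ x(S)\ge v(S)\text{ for all }S\in\cF\}.
\]
The \emph{core} is $C(v)=C(v;\cP)$.

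\begin{definition}
Two sets $S,T\subseteq N$ are \emph{distant} if neither contains the other and $|S\triangle T|\ge k$. A game is \emph{$k$-distant convex} if \eqref{eq:convex} holds for all distant pairs, and \emph{strictly} so if it holds strictly for all distant pairs.
\end{definition}

Nested pairs satisfy \eqref{eq:convex} with equality, so excluding them does not change the class. The game $u_0(S)=-|S|\,|N\setminus S|$ is strictly $k$-distant convex, because
\begin{equation}\label{eq:u0}
u_0(S\cup T)+u_0(S\cap T)-u_0(S)-u_0(T)=2\,|S\setminus T|\,|T\setminus S|.
\end{equation}

A collection $\cB\subseteq\cP$ is \emph{balanced} if $\sum_{S\in\cB}\lambda_S\chi_S=\one$ for some positive weights. It is minimal among balanced collections exactly when its characteristic vectors are linearly independent. In that case $|\cB|\le n$, the weights are unique, and we set
\[
\ell_\cB(v)=\sum_{S\in\cB}\lambda_Sv(S)-v(N).
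\]
We use the Bondareva--Shapley theorem in the following standard form, which follows from Farkas' lemma: $C(v;\cF)\ne\emptyset$ if and only if $\ell_\cB(v)\le0$ for every minimal balanced collection $\cB\subseteq\cF$.

\begin{remark}\label{rem:reflect}
The \emph{reflection} of $v$ is the game $\bar v(S)=v(N\setminus S)-v(N)$. Reflection preserves (strict) $k$-distant convexity. Moreover, $x\in C(v;\cF)$ if and only if $-x\in C(\bar v;\bar\cF)$, where $\bar\cF=\{N\setminus S\mid S\in\cF\}$. A collection $\cB\subseteq\cP$ is minimal balanced if and only if $\bar\cB$ is.
\end{remark}

\section{Main results}\label{sec:main}

\subsection{A necessary and sufficient condition}

Define the families of \emph{small} and \emph{large} coalitions by
\[
\cS=\{S\in\cP\mid |S|\le k-2\},\qquad \cL=\{S\in\cP\mid |N\setminus S|\le k-2\}.
\]

\begin{theorem}\label{thm:main}
Let $n\ge k\ge3$.
\begin{itemize}
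\item[(a)] Suppose that $n\ge2k-2$ or $(k,n)\in\{(3,3),(4,5)\}$. Then a $k$-distant convex game $v$ has a nonempty core if and only if
\begin{equation}\label{eq:split}
C(v;\cS)\ne\emptyset\quad\text{and}\quad C(v;\cL)\ne\emptyset.
\end{equation}
\item[(b)] For every other pair $(k,n)$, some $k$-distant convex game satisfies \eqref{eq:split} and has an empty core.
\item[(c)] For every $X\in\cS\cup\cL$, there are two $k$-distant convex games that differ only at $X$, exactly one of which has a nonempty core.
\end{itemize}
\end{theorem}

Condition \eqref{eq:split} says that $\alpha\le v(N)\le\beta$, where
\begin{align*}
\alpha&=\min\{x(N)\mid x(S)\ge v(S)\text{ for all }S\in\cS\},\\
\beta&=\max\{x(N)\mid x(S)\le v(N)-v(N\setminus S)\text{ for all }S\in\cS\}.
\end{align*}
Here $\alpha$ is the least budget that pays every small coalition its worth, and $\beta$ is the most that can be paid out if no small coalition receives more than its contribution to $N$. For $k=3$ the condition reads
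\begin{equation}\label{eq:k3}
\sum_{i\in N}v(\{i\})\le v(N)\le\sum_{i\in N}M_i .
\end{equation}
The first inequality is the standing assumption of \citet{BHIMa}, and the second is \eqref{eq:BHIM}.

We deduce part (a) from a statement about arbitrary games. Call $S$ and $T$ \emph{negatively correlated} if $|S\cap T|<|S||T|/n$. Such sets are never nested.

\begin{theorem}\label{thm:decomp}
Let $v$ be any game, and let $\cF_1,\dots,\cF_m$ be a partition of $\cP$. Suppose that \eqref{eq:convex} holds for every negatively correlated pair whose members lie in different classes. Then $C(v)\neq\emptyset$ if and only if $C(v;\cF_j)\ne\emptyset$ for every $j$.
\end{theorem}

A class consisting of one coalition always passes this test. For example, \eqref{eq:k3} characterizes core nonemptiness as soon as \eqref{eq:convex} holds for the negatively correlated pairs other than two singletons or two coalitions of size $n-1$.

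To prove Theorem~\ref{thm:decomp}, consider the linear program
\[
(\mathrm D)\qquad \text{maximize}\ \sum_{\emptyset\ne S\subseteq N}\lambda_Sv(S)\quad\text{subject to}\quad \sum_{\emptyset\ne S\subseteq N}\lambda_S\chi_S=\one,\quad\lambda\ge0 .
\]
The core is nonempty if and only if its optimal value is at most $v(N)$. We begin with the usual uncrossing step, as in \citet[Claim~3.2]{Miz24}.

\begin{lemma}\label{lem:uncross}
For every game, (D) has an optimal solution whose support contains no non-nested pair satisfying \eqref{eq:convex}.
\end{lemma}

\begin{proof}
Among the optimal solutions, which form a compact set, take one maximizing $\sum_S\lambda_Su_0(S)$. If its support contained such a pair $S,T$, we could move a small weight from $S$ and $T$ to $S\cup T$ and $S\cap T$, discarding any weight on $\emptyset$. The result would still be optimal, and $\sum_S\lambda_Su_0(S)$ would increase by \eqref{eq:u0}.
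\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
Necessity is clear. For sufficiency, take $\lambda$ as in Lemma~\ref{lem:uncross} and put $\xi_S=\chi_S-(|S|/n)\one$. Then $\xi_N=0$ and
\[
\langle\xi_S,\xi_T\rangle=|S\cap T|-|S||T|/n .
\]
By the hypothesis and the choice of $\lambda$, this is nonnegative whenever $S$ and $T$ are in the support and lie in different classes. Hence the vectors $U_j=\sum_{S\in\cF_j}\lambda_S\xi_S$ have pairwise nonnegative inner products. Feasibility of $\lambda$ gives $\sum_jU_j=0$, and so
\[
0=\Bigl\|\sum_jU_j\Bigr\|^2\ge\sum_j\|U_j\|^2 .
\]
Thus every $U_j$ is zero. In other words, $\sum_{S\in\cF_j}\lambda_S\chi_S=c_j\one$ for numbers $c_j$ with $\lambda_N+\sum_jc_j=1$. Choosing $x^j\in C(v;\cF_j)$, we get
\[
\sum_S\lambda_Sv(S)\le\lambda_Nv(N)+\sum_j\sum_{S\in\cF_j}\lambda_Sx^j(S)=\Bigl(\lambda_N+\sum_jc_j\Bigr)v(N)=v(N).\qedhere
\]
\end{proof}

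\begin{proof}[Proof of Theorem~\ref{thm:main}(a) for $n\ge2k-2$]
Partition $\cP$ into $\cS$, $\cL$, and one class for each remaining coalition. Let $S,T$ be negatively correlated members of different classes, of sizes $s,t$. Then
\[
|S\triangle T|>s+t-\frac{2st}n=\Bigl(1-\frac tn\Bigr)s+\frac tn(n-s)=\frac n2+\frac{(n-2s)(2t-n)}{2n}.
\]
If one of the sets, say $S$, is neither small nor large, then the right-hand side is at least $\min\{s,n-s\}\ge k-1$. Otherwise we may assume that $S$ is small and $T$ is large. Then $s\le n/2\le t$, and the right-hand side is at least $n/2\ge k-1$. In both cases $|S\triangle T|\ge k$, so Theorem~\ref{thm:decomp} applies.
\end{proof}

The two exceptional pairs and parts (b) and (c) are treated in Appendix~A.

\subsection{Indispensable inequalities}

Call a minimal balanced collection $\cB\subseteq\cP$ \emph{indispensable} if some $k$-distant convex game violates $\ell_\cB\le0$ while satisfying the inequalities of all other minimal balanced collections. Let $I_k(n)$ be the number of indispensable collections. The next lemma, proved in Appendix~A, shows that they give the shortest linear test for the class.

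\begin{lemma}\label{lem:indisp}
Let $\cB\subseteq\cP$ be a minimal balanced collection.
\begin{itemize}
\item[(a)] $\cB$ is indispensable if and only if some strictly $k$-distant convex game $u\le0$ vanishes on $\cB\cup\{N\}$.
\item[(b)] The inequalities of the indispensable collections characterize core nonemptiness among $k$-distant convex games. Every finite system of linear inequalities in $v$ that does so contains a positive multiple of each of them.
\item[(c)] If $|S\cup T|\le k-1$ for all $S,T\in\cB$, then $\cB$ is indispensable. If $\cB$ is indispensable, then it contains no distant pair.
\end{itemize}
\end{lemma}

For distinct players $i,j$, define
\begin{align*}
a_{ij}&=v(\{i,j\})-v(\{i\})-v(\{j\}),\\
b_{ij}&=v(N)+v(N\setminus\{i,j\})-v(N\setminus\{i\})-v(N\setminus\{j\}).
\end{align*}
For a symmetric array $c$, let
\[
\mu(c)=\max\Bigl\{0,\ \max_{i<j}c_{ij},\ \max_{i<j<l}\tfrac12(c_{ij}+c_{jl}+c_{il})\Bigr\}.
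\]

\begin{theorem}\label{thm:count}\leavevmode
\begin{itemize}
\item[(a)] A $4$-distant convex game with $n\ge5$ players has a nonempty core if and only if
\[
\sum_{i\in N}v(\{i\})+\mu(a)\ \le\ v(N)\ \le\ \sum_{i\in N}M_i-\mu(b).
\]
None of the linear inequalities in this condition is redundant, and $I_4(n)=2\bigl(1+\binom n2+\binom n3\bigr)$.
\item[(b)] Fix $k\ge5$ and let $r=\lfloor(k-1)/2\rfloor$. Then $\log I_k(n)=(r-1)\,n\log n+O(n)$.
\end{itemize}
\end{theorem}

\begin{proof}
In both parts we may assume that Theorem~\ref{thm:main}(a) applies. Applying it to a game that violates only $\ell_\cB\le0$ shows that each indispensable $\cB$ lies in $\cS$ or in $\cL$. These families are disjoint. By Remark~\ref{rem:reflect} and Lemma~\ref{lem:indisp}(a), taking complements exchanges the indispensable collections in $\cS$ with those in $\cL$. So we consider $\cB\subseteq\cS$.

(a) Consider the following minimal balanced collections:
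\begin{itemize}
\item[(i)] all singletons;
\item[(ii)] one pair, together with the singletons outside it;
\item[(iii)] the three pairs in a triple, each of weight $1/2$, together with the singletons outside the triple.
\end{itemize}
They are indispensable by Lemma~\ref{lem:indisp}(c). Conversely, let $\cB\subseteq\cS$ be indispensable. By the same lemma, any two pairs in $\cB$ intersect, so the pairs form a triangle or share a player $i$. If they form a triangle, or if there is at most one pair, then $\cB$ contains one of (i)--(iii) and equals it by minimality. If there are two or more pairs and all contain $i$, then each has weight less than $1$. Hence $\{j\}\in\cB$ for all $j\ne i$, and $\cB$ properly contains a collection of type (ii), which is impossible. The collections (i)--(iii) give the left inequality. Applied to $\bar v$, they give the right one.

(b) \emph{Upper bound.} Let $\cB\subseteq\cS$ be indispensable. Any two members satisfy $|S\triangle T|\le k-1\le2r+1$, by Lemma~\ref{lem:indisp}(c) if they are not nested and by their size if they are. Choose $X_1,X_2,\ldots\in\cB$ for as long as possible so that each has at least $r+1$ players outside the union of its predecessors. Then $|X_j\setminus X_{j+1}|\le r<|X_{j+1}\setminus X_j|$, so the sizes strictly increase. The process therefore stops with a union $K$ of at most $k^2$ players, and every member of $\cB$ has at most $r$ players outside $K$.

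There are at most $2^n$ choices of $K$. Each leaves at most $H=2^{k^2}(n+1)^r$ candidate members, of which $\cB$ uses at most $n$. Hence
\[
I_k(n)\le2\cdot2^n(eH/n)^n=n^{(r-1)n}e^{O(n)}.
\]

\emph{Lower bound.} By Lemma~\ref{lem:indisp}(c), every minimal balanced collection of sets of size at most $r$ is indispensable. For $r=2$, take the edges of an odd cycle through $n$ or $n-1$ players, together with the remaining singleton if there is one. This gives at least $(n-2)!/2$ collections.

For fixed $r\ge3$ we use two known facts about $n\times n$ zero-one matrices with all row and column sums equal to $r$. Their number is asymptotic to $(rn)!\,(r!)^{-2n}e^{-(r-1)^2/2}$ \citep{ES71}, and the proportion that are nonsingular tends to $1$ \citep[Theorem~1.3]{Hua21}.\footnote{Huang proves that the adjacency matrix of the directed $r$-regular configuration model is nonsingular with probability tending to $1$. Each zero-one matrix arises from $(r!)^{2n}$ of the $(rn)!$ configurations. By the first fact, zero-one matrices have total probability bounded away from $0$, so the statement passes to them.} The columns of a nonsingular matrix of this kind form a minimal balanced collection with weights $1/r$, and each collection arises from at most $n!$ matrices. Stirling's formula gives the bound.
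\end{proof}

The proof shows that, for $k=4$ and $\cB\subseteq\cS$, both conditions in Lemma~\ref{lem:indisp}(c) characterize indispensability. For $k=5$ neither does. In the following example we omit braces.

\begin{example}\label{ex:fano}
Let $k=5$ and $n\ge8$. The seven lines of a Fano plane on $\{1,\dots,7\}$, together with the singletons $8,\dots,n$, form a minimal balanced collection with no distant pair that is not indispensable. The collection $123,\,345,\,14,\,2,\,5,\,6,\dots,n$ is indispensable, although two of its members have a union of size $5$. Both claims are verified in Appendix~A.
\end{example}

\subsection{Finding a core allocation}

Write $N_t=\{1,\dots,t\}$, with $N_0=\emptyset$, and $N'_t=N_{t+1}\setminus\{t\}$ for $1\le t\le n-1$.

For $k=3$ we first raise the game and then correct one of its marginal worth vectors. Define
\[
y(S)=\sum_{i\in S}v(\{i\}),\qquad z(S)=v(N)-\sum_{i\notin S}M_i,\qquad \hat v(S)=\max\{v(S),y(S),z(S)\}.
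\]
Put $\delta_0=\delta_n=e_0=e_n=0$, and for $1\le t\le n-1$ put
\[
\delta_t=\hat v(N_t)+\hat v(N'_t)-\hat v(N_{t-1})-\hat v(N_{t+1}),\qquad e_t=\tfrac12\max\{0,\delta_{t-1},\delta_{t+1}\}.
\]

\begin{theorem}\label{thm:formula}
If $v$ is $3$-distant convex and satisfies \eqref{eq:k3}, then
\[
x_t=\hat v(N_t)-\hat v(N_{t-1})+e_t-e_{t-1}\qquad(t=1,\dots,n)
\]
is a core allocation. It can be computed with fewer than $4n$ evaluations of $v$ and $O(n)$ arithmetic operations and comparisons.
\end{theorem}

If $v$ is convex, then $\hat v=v$ and $e=0$, so $x$ is a marginal worth vector. For the four-player example of \citet{BHIMa}, whose worths by size are $0,3,3,6$, we get $(e_1,e_2,e_3)=(\frac32,0,\frac32)$ and the unique core allocation $(\frac32,\frac32,\frac32,\frac32)$.

\begin{theorem}\label{thm:list}
Fix $k\ge4$. For every $n\ge k$ there is an explicit family $\cQ\subseteq\cP$ of $O(n^{k-2})$ coalitions with the following property. Given only the worths of a $k$-distant convex game on $\cQ\cup\{N\}$, one can decide in strongly polynomial time whether the core is nonempty, and find a core allocation if it is.
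\end{theorem}

Both theorems are proved in Appendix~B.

\begin{remark}\label{rem:optimal}
By Theorem~\ref{thm:main}(c), a list of coalitions that is fixed in advance and decides nonemptiness must contain $\cS\cup\cL$. So the order $n^{k-2}$ is optimal for such lists. For $k\in\{3,4\}$ it is also optimal among all deterministic algorithms that decide nonemptiness, even if they choose their evaluations adaptively. We show this with the proof of Theorem~\ref{thm:main}(c).
\end{remark}

\section{Applications}\label{sec:app}

\subsection{Coordination costs}

In Example~\ref{ex:cost}, place the coalitions with at most $h$ members in one class and every other coalition in a class of its own. Theorem~\ref{thm:decomp} shows that $v'$ has a nonempty core if and only if
\[
c\le v(N)-\min\{x(N)\mid x(S)\ge v(S)\text{ whenever }|S|\le h\}.
\]
By duality, the manager's cost must not exceed the gain of the grand coalition over the best fractional partition into informal teams. For $h=2$ this threshold is found by solving a fractional matching problem.

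\subsection{The least core}

Suppose that $v$ is $k$-distant convex and its core is empty. Let $v_\varepsilon$ be obtained by subtracting $\varepsilon$ from the worth of every coalition in $\cP$. The \emph{least core} \citep{MPS79} is $C(v_{\varepsilon^*})$, where $\varepsilon^*>0$ is the smallest $\varepsilon$ with $C(v_\varepsilon)\ne\emptyset$. Both members of a distant pair belong to $\cP$, so $v_\varepsilon$ is $k$-distant convex for all $\varepsilon\ge0$ and our results apply to it.

Put $A=\sum_iv(\{i\})-v(N)$ and $B=v(N)-\sum_iM_i$. For $k=3$ we have $\varepsilon^*=\max\{A,B\}/n$, and Theorem~\ref{thm:formula} gives a point of the least core in linear time. For $k=4$ and $n\ge5$, Theorem~\ref{thm:count}(a) shows that $\varepsilon^*$ is the largest of the numbers
\[
\frac An,\qquad\frac{A+a_{ij}}{n-1},\qquad\frac{2A+a_{ij}+a_{jl}+a_{il}}{2n-3}\qquad(i,j,l\text{ distinct})
\]
and of the same numbers with $(B,b)$ in place of $(A,a)$.

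\section{Conclusion}\label{sec:conc}

The two inequalities \eqref{eq:k3} are the first case of a general fact: with enough players, the core of a $k$-distant convex game can be emptied only by the small coalitions alone or by the large coalitions alone.

Two questions remain open. For $k\ge5$ we count the indispensable collections asymptotically and characterize them through Lemma~\ref{lem:indisp}(a), but we do not have a purely combinatorial description. Example~\ref{ex:fano} rules out the two obvious candidates. Also, our algorithm for $k\ge4$ relies on linear programming, and we do not know whether a formula like that of Theorem~\ref{thm:formula} exists for $k=4$.

\section*{Appendix A. Omitted proofs in Sections 3.1 and 3.2}

\subsection*{Proof of Theorem~\ref{thm:main}(a) for the exceptional pairs}

For $(k,n)=(3,3)$, a singleton and a pair are negatively correlated only if they are complementary, and then they are distant. So Theorem~\ref{thm:decomp} applies to the partition $\{\cS,\cL\}$.

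Let $(k,n)=(4,5)$, so that $\cP=\cS\cup\cL$. Take $\lambda$ as in Lemma~\ref{lem:uncross}. Let $\cX$ consist of the small sets in its support, and let $\cY$ consist of the complements of the large ones. If one of these families is empty, then a single allocation from \eqref{eq:split} satisfies the whole support, and the value of (D) is at most $v(N)$. Suppose that both are nonempty. Their members have one or two elements. Since the support has no distant pair,
\begin{itemize}
\item any two pairs in $\cX$ intersect, and so do any two pairs in $\cY$;
\item no $X\in\cX$ and $Y\in\cY$ satisfy $X\subseteq Y$ or $Y\subseteq X$.
\end{itemize}
Put $p=\sum_{X\in\cX}\lambda_X\chi_X$ and $q=\sum_{Y\in\cY}\lambda_{N\setminus Y}\chi_Y$. Feasibility gives $p-q=c\one$ for some $c$. The two properties are symmetric in $\cX$ and $\cY$, so we may assume $c\ge0$.

Take $Y\in\cY$. Each $i\in Y$ has $p_i\ge q_i>0$ and so lies in a member of $\cX$. After relabeling, the two properties force $Y=\{1,2\}$ and $\{1,3\},\{2,3\}\in\cX$. They also imply that no other member of $\cX$ contains $1$ or $2$, and that no member of $\cY$ contains $3$. Therefore
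\[
c=p_3\ge p_1+p_2=2c+q_1+q_2>c,
\]
a contradiction.\qed

\subsection*{Proof of Theorem~\ref{thm:main}(b)}

\emph{Case 1: $n=k\ge4$.} Let $v(N)=0$. Let $v$ equal $1$ on
\[
\{1\},\quad\{2,3\},\quad N\setminus\{1,2\},\quad N\setminus\{3\},
\]
and $-4$ on the rest of $\cP$. Only complementary sets are distant, and no two of these four are complementary. Hence $v$ is $k$-distant convex. The four sets cover every player twice, so the core is empty. On the other hand, $(1,-2,3,-2,0,\dots,0)\in C(v;\cS)$ and $(-3,2,-1,2,0,\dots,0)\in C(v;\cL)$.

\medskip\noindent
\emph{Case 2: $k\ge5$ and $k+1\le n\le2k-3$.} Partition $N$ into $A$ and $B$ with $|A|=k-1$. Then $2\le|B|<|A|$. Call $\{i,j\}$ a \emph{mixed pair} if $i\in A$ and $j\in B$. Let $v_0(S)=0$ if $S\subseteq A$, and $v_0(S)=-|A\setminus S|$ otherwise. Writing $[\,\cdot\,]$ for an indicator, we have
\[
v_0(S)=\sum_{i\in A}\Bigl([i\in S]-[S\cap(B\cup\{i\})\ne\emptyset]\Bigr),
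\]
so $v_0$ is convex. Obtain $v\ge v_0$ by three modifications: $v(A)=1$, $v(S)=0$ for each mixed pair $S$, and $v(\{j\})=-1$ for each $j\in B$.

Let $S,T$ be distant. If neither worth was modified, then \eqref{eq:convex} follows from the convexity of $v_0$ and $v\ge v_0$.

Suppose that $S=A$. A mixed pair differs from $A$ in only $k-1$ players, so $T$ is not one. As $T$ and $A$ are not nested, $v(T)\le-1$. Also $v(A\cup T)=v(A\cap T)=0$, and \eqref{eq:convex} holds.

It remains to treat $S=\{j\}$ or $S=\{i,j\}$, with $i\in A$, $j\in B$, and $T\ne A$. Since $k\ge5$, we have $|T|\ge3$ and $v(T)=v_0(T)$. If $T\subsetneq A$, then $|S\cup T|\ge k$ forces $S\cup T=A\cup\{j\}$. The left side of \eqref{eq:convex} is then $0$ and the right side is at most $0$. If $T\not\subseteq A$, then
\[
v(S\cup T)-v(T)=|(S\cap A)\setminus T|.
\]
Moreover $v(S)-v(S\cap T)\le0$, unless $S=\{i,j\}$ and $S\cap T=\{j\}$. In that case both differences equal $1$. Hence $v$ is $k$-distant convex.

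We have $v(N)=0$, and $A$ is the only set of positive worth. As $A$ is not small, $0\in C(v;\cS)$. Next, let $x=\chi_A/|A|-\chi_B/|B|$. Then $x(S)\ge v(S)$ whenever $S$ and $A$ are nested. Any other large set has at least three members, so $v(S)\le-1\le x(S)$. Thus $x\in C(v;\cL)$.

Finally, a core allocation $x$ would satisfy $x(A)\ge1$ and $x(B)=-x(A)$. The average of $x(S)$ over the mixed pairs would then be $x(A)(1/|A|-1/|B|)<0$, although mixed pairs have worth $0$. So the core is empty.\qed

\subsection*{Proof of Lemma~\ref{lem:indisp}}

(a) Given such a game $u$, lower its worth slightly on every member of $\cP\setminus\cB$. The resulting game $u'$ is still strictly $k$-distant convex, and $\ell_\cB(u')=0$. Every other minimal balanced collection $\cB'$ has a member outside $\cB$, so $\ell_{\cB'}(u')<0$. Slightly raising the worth of one member of $\cB$ shows that $\cB$ is indispensable.

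Conversely, let $v$ be $k$-distant convex and violate only $\ell_\cB\le0$. The game $u_0$ satisfies all the inequalities strictly. Choose $t>0$ with $\ell_\cB(u_0+tv)=0$. The game $u_0+tv$ is strictly $k$-distant convex and has a core allocation $x$. Then $u(S)=u_0(S)+tv(S)-x(S)$ satisfies $u\le0$, $u(N)=0$, and $\ell_\cB(u)=0$. Hence $u$ vanishes on $\cB$.

(b) Let $v$ be $k$-distant convex with an empty core. The linear functions $\ell_\cB(\cdot)/\ell_\cB(v)$, for the collections with $\ell_\cB(v)>0$, are pairwise distinct because they involve different coalitions. Choose a game $u$ near $u_0$ at which they take distinct values, such that $u$ is strictly $k$-distant convex and satisfies all the inequalities strictly. Along the ray $u+tv$, $t\ge0$, the inequalities satisfied by $v$ always hold, and the others begin to fail at distinct values of $t$. The first one to fail belongs to an indispensable collection, and $v$ violates it.

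For the second assertion, take $u'$ as in (a). All games in a neighborhood of $u'$ are $k$-distant convex, and those with a nonempty core are exactly those with $\ell_\cB\le0$. A polyhedron that agrees with this half-space near $u'$ has a facet on $\ell_\cB=0$. So every finite description of it contains a positive multiple of this inequality.

(c) Suppose that all pairwise unions have at most $k-1$ members, and let $\cD$ be the family of all subsets of members of $\cB$. Define
\begin{equation}\label{eq:uD}
u_\cD(S)=\begin{cases}0&\text{if }S\in\cD,\\|S|^2-n^2&\text{otherwise.}\end{cases}
\end{equation}
Let $S,T$ be distant. They are not both in $\cD$. If neither is, then \eqref{eq:convex} is strict, because $|S\cup T|^2+|S\cap T|^2>|S|^2+|T|^2$ and $u_\cD(R)\ge|R|^2-n^2$ for all $R$. If $S\in\cD$ and $T\notin\cD$, then $u_\cD(S\cap T)=u_\cD(S)$ and $u_\cD(S\cup T)>u_\cD(T)$. So $\cB$ is indispensable by (a).

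If $\cB$ is indispensable and $S,T\in\cB$ are distant, then the game in (a) satisfies $0=u(S)+u(T)<u(S\cup T)+u(S\cap T)\le0$, which is impossible.\qed

\subsection*{Proof of Theorem~\ref{thm:main}(c) and Remark~\ref{rem:optimal}}

By Remark~\ref{rem:reflect} we may assume $X\in\cS$. Let $\cB$ consist of $X$ and the singletons outside $X$. Its pairwise unions have at most $k-1$ members, so the game \eqref{eq:uD} is strictly $k$-distant convex. Its core contains $0$. Slightly raising the worth of $X$ preserves $k$-distant convexity and makes $\ell_\cB$ positive. This proves (c).

Now let $k\in\{3,4\}$, and let $u$ be the game \eqref{eq:uD} for the collection of all singletons. Its core is nonempty. For each $X$ of size $k-2$, the game with an empty core just constructed differs from $u$ only at $X$. So on input $u$, a correct deterministic algorithm must evaluate all $\binom n{k-2}$ such sets.\qed

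\subsection*{Verification of Example~\ref{ex:fano}}

The incidence matrix of the Fano plane is nonsingular, so the first collection is minimal balanced, with weight $1/3$ on each line. Its members differ pairwise in at most four players. Suppose that $u$ is as in Lemma~\ref{lem:indisp}(a), and let $P$ maximize $u$ among the pairs in $\{1,\dots,7\}$. Take a line $X$ disjoint from $P$, and put $U=P\cup X$. Take a line $Y$ through exactly one of the two points of the plane outside $U$. The pairs $(P,X)$, $(U,\{8\})$, and $(U\cup\{8\},Y)$ are distant, so
\[
u(P)<u(U)<u(U\cup\{8\})<u(U\cap Y).
\]
Since $|U\cap Y|=2$, this contradicts the choice of $P$.

The second collection is minimal balanced, with weight $1/2$ on its first five members. Let $\cD$ be the family of subsets of its members, and let $\cD'=\cD\setminus\{12,45\}$. The only distant pairs in $\cD$ are $(12,345)$ and $(45,123)$. Let $u_1(S)=0$ on $\cD$ and $u_1(S)=-|N_5\setminus S|$ elsewhere, where $N_5=\{1,\dots,5\}$. For distant $S,T$, the game $u_1$ satisfies \eqref{eq:convex}: with equality if both are in $\cD$, with slack $|(S\cap N_5)\setminus T|$ if only $S$ is, and by $u_1(R)\ge-|N_5\setminus R|$ if neither is.

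Define $u_{\cD'}$ by \eqref{eq:uD}. The proof of Lemma~\ref{lem:indisp}(c) shows that it satisfies \eqref{eq:convex} strictly on distant pairs, except possibly when one set, say $S$, is a triple in $\cD'$ and $S\cap T\in\{12,45\}$. In that case its deficit is less than $n^2$. Also $|T|\ge6$, so $T\notin\cD$ and $u_1$ has slack $1$. Hence $n^2u_1+u_{\cD'}$ meets the requirements of Lemma~\ref{lem:indisp}(a).\qed

\section*{Appendix B. Omitted proofs in Section 3.3}

\subsection*{Proof of Theorem~\ref{thm:formula}}

The formula evaluates $v$ only at the sets $\{i\}$, $N\setminus\{i\}$, $N_t$, and $N'_t$, and the required values of $y$ and $z$ come from running sums. This gives the complexity bound. By \eqref{eq:k3}, $\hat v(\emptyset)=0$ and $\hat v(N)=v(N)$. Since $\hat v\ge v$, it suffices to prove $x\in C(\hat v)$.

\begin{lemma}\label{lem:hat}
The game $\hat v$ is $3$-distant convex, and $\delta_1,\delta_{n-1}\le0$.
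\end{lemma}

\begin{proof}
Call $S$ \emph{active} if $v(S)>\max\{y(S),z(S)\}$. Active sets satisfy $2\le|S|\le n-2$. For a distant pair of active sets, \eqref{eq:convex} passes from $v$ to $\hat v$. Both claims therefore follow if $\hat v$ satisfies \eqref{eq:convex} whenever $T$ is not active.

Suppose that $S$ is active. By $3$-distant convexity, adding $i$ to a set of size at least $2$ raises $v$ by at least $v(\{i\})$, and removing $i$ from a set of size at most $n-2$ lowers $v$ by at most $M_i$. Hence
\[
v(S)+y(T)\le v(S\cup T)+y(S\cap T),\qquad v(S)+z(T)\le v(S\cap T)+z(S\cup T).
\]
Suppose that neither set is active. Each of $y$ and $z$ satisfies \eqref{eq:convex} with equality. Also $y(S)+z(T)\le y(S\cap T)+z(S\cup T)$, because $v(\{i\})\le M_i$ for all $i$. Since $\hat v$ dominates $v$, $y$, and $z$, this covers all cases.
\end{proof}

Put $g(S)=x(S)-\hat v(S)$, so that $g(N_t)=e_t\ge0$ and $g(N)=0$. We must show $g\ge0$. For $j\notin R$, let $d_j(R)=g(R\cup\{j\})-g(R)$. By Lemma~\ref{lem:hat},
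\begin{equation}\label{eq:mono}
d_j(R)\ge d_j(R')\quad\text{if }R\subseteq R'\subseteq N\setminus\{j\}\text{ and }|R'\setminus R|\ge2 .
\end{equation}
Whenever the sets are defined, we have
\begin{equation}\label{eq:three}
\begin{aligned}
d_j(N_{j-2})&=e_j-e_{j-1}-\delta_{j-1},\\
d_j(N_{j-1})&=e_j-e_{j-1},\\
d_j(N'_j)&=e_j-e_{j-1}+\delta_j .
\end{aligned}
\end{equation}
Below, to \emph{compare} two sets means to apply \eqref{eq:mono} and \eqref{eq:three} to them. Comparing $N_{j-2}$ with $N'_j$ gives $\delta_{j-1}+\delta_j\le0$ for $2\le j\le n-1$. Lemma~\ref{lem:hat} gives the same for $j=1$ and $j=n$. Write $\delta^+=\max\{\delta,0\}$ and $\delta^-=\max\{-\delta,0\}$. Then, for $1\le t\le n-1$,
\begin{equation}\label{eq:e}
e_t\le\delta_t^-/2\qquad\text{and}\qquad e_{t-1},\,e_{t+1}\ge\delta_t^+/2 .
\end{equation}

\medskip\noindent
\emph{Step 1: $g(N_p\setminus\{i\})\ge0$ for $1\le i\le p\le n$.} For $p=i$ the value is $e_{i-1}$. For $p=i+1$ it is
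\begin{equation}\label{eq:swap}
g(N'_i)=e_{i-1}+e_{i+1}-e_i-\delta_i,
\end{equation}
which is nonnegative by \eqref{eq:e}. For $p\ge i+2$, put $R=N_p\setminus\{i\}$, so that $g(R)=e_p-d_i(R)$. If $p=i+2$, compare $R$ with $N_{i-1}$ and, when $i\ge2$, with $N_{i-2}$. This gives
\[
g(R)\ge e_{i+2}+\delta_{i-1}^+-e_i\ge\delta_{i+1}^+/2+\delta_{i-1}^+-e_i\ge0 .
\]
If $p\ge i+3$, compare $R$ with $N_{i-1}$ and $N'_i$. This gives $g(R)\ge\delta_i^--e_i\ge0$.

\medskip\noindent
\emph{Step 2: $g(N_p\setminus\{i\})\ge\delta_p^+/2$ for $1\le i\le p\le n$.} We use induction on $p$. By Step~1 we may assume $\delta_p>0$, so that $2\le p\le n-2$ and $e_p=0$. For $i=p$, use \eqref{eq:e}. For $i=p-1$, \eqref{eq:e} and \eqref{eq:swap} give $g(N'_{p-1})\ge-\delta_{p-1}/2\ge\delta_p/2$.

Let $i\le p-2$. If $e_{p-1}=\delta_p/2$, then Step~1 and \eqref{eq:mono} give
\[
g(N_p\setminus\{i\})\ge d_p(N_{p-1}\setminus\{i\})\ge d_p(N'_p)=\delta_p/2 .
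\]
Otherwise $\delta_{p-2}>\delta_p>0$, and so $e_{p-2}=0$. The sets $N_p\setminus\{i\}$ and $N_{p-2}$ are distant, and $g(N_{p-2})=g(N_p)=0$. By Lemma~\ref{lem:hat} and induction,
\[
g(N_p\setminus\{i\})\ge g(N_{p-2}\setminus\{i\})\ge\delta_{p-2}/2>\delta_p/2 .
\]

\medskip\noindent
\emph{Step 3: $g(S)\ge0$ for all $S$.} We use induction on $|S|$. Let $S\neq\emptyset$ and $p=\max S$. By Step~1 we may assume $|N_p\setminus S|\ge2$. Let $b=\max(N_p\setminus S)$ and $R=S\cap N_{b-1}$. Add the players $b+1,\dots,p$ to $R$ in this order. For each $j\ge b+2$, compare $S\cap N_{j-1}$ with $N_{j-1}$. We obtain
\[
g(S)\ge g(R)+d_{b+1}(R)+e_p-e_{b+1}.
\]
If $|N_p\setminus S|\ge3$, compare $R$ with $N_b$ and $N_{b-1}$ to get $g(S)\ge g(R)+\delta_b^--e_b\ge0$. If $|N_p\setminus S|=2$, then $R=N_{b-1}\setminus\{i\}$ for some $i\le b-1$. Compare $R$ with $N_b$ and, when $b+1<n$, with $N'_{b+1}$. Together with Step~2, this gives
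\[
g(S)\ge\delta_{b-1}^+/2+\delta_{b+1}^+-e_b\ge0 .
\]
Hence $x\in C(\hat v)\subseteq C(v)$.\qed

\subsection*{Proof of Theorem~\ref{thm:list}}

\emph{The family.} Form a binary tree of intervals with root $[0,n]$. An interval $[a,b]$ with $b-a\ge2$ has midpoint $q=\lfloor(a+b)/2\rfloor$ and children $[a,q]$ and $[q,b]$. List the midpoints as $q_1,\dots,q_{n-1}$, with parents before children, and put $L_j=\{0,n,q_1,\dots,q_j\}$. The endpoints of each interval in the tree are consecutive elements of some $L_j$.

For $1\le s\le n-1$, let $J(s)$ be the smallest interval $[a,b]$ in the tree with $a+2k\le s\le b-2k$. If there is none, let $J(s)=[0,n]$. Let $\cQ$ consist of all $S\in\cP$ such that
\begin{itemize}
\item[(Q1)] $|S\triangle N_q|\le k-2$ for some $q\in\{0,\dots,n\}$, and
\item[(Q2)] $N_a\subseteq S\subseteq N_b$, where $[a,b]=J(|S|)$.
\end{itemize}

For a given size $s$, the index in (Q1) satisfies $|q-s|\le k-2$. So $q\in[a,b]$ and $S\triangle N_q\subseteq N_b\setminus N_a$, which leaves $O((b-a)^{k-2})$ sets. Each interval equals $J(s)$ for $O(1)$ values of $s$, since $s$ must be within $2k$ of its midpoint, of $0$, or of $n$. At depth $h$ there are at most $2^h$ intervals, each of length $O(n/2^h)$. As $k\ge4$,
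\[
|\cQ|=O\Bigl(\sum_{h\ge0}2^h(n/2^h)^{k-2}\Bigr)=O(n^{k-2}).
\]

\medskip\noindent
\emph{The algorithm.} We have $\cS\cup\cL\subseteq\cQ$. Hence $C(v;\cQ)$ is bounded, and it is nonempty exactly when $C(v)$ is. This follows from Theorem~\ref{thm:main}(a) if $n\ge2k-2$, and from $\cS\cup\cL=\cP$ otherwise. If $C(v;\cQ)\neq\emptyset$, output its point that lexicographically minimizes
\[
\bigl(x(N_{q_1}),\dots,x(N_{q_{n-1}})\bigr).
\]
This requires $O(n)$ linear programs whose constraint matrices have polynomial size and entries in $\{0,\pm1\}$. The algorithm of \citet{Tar86} solves such programs in strongly polynomial time. It remains to show that the output lies in $C(v)$.

\medskip\noindent
\emph{Correctness.} Put $w^j=\sum_{l=1}^j\theta^l\chi_{N_{q_l}}$. The upper level sets of $w^j$ are the sets $N_q$ with $q\in L_j$. Over all games $v'$, the polytopes $C(v')$ and $C(v';\cQ)$ have only finitely many edge directions. So we can fix $\theta>0$ small enough that, on each such nonempty polytope, the lexicographic minimum minimizes $w^j\cdot x$ for every $j$ and is the only minimizer for $j=n-1$.

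First let $v$ be strictly $k$-distant convex, and let $x^*$ be the lexicographic minimum of $C(v)$. Call $S\in\cP$ \emph{tight} if $x^*(S)=v(S)$. By strictness, no two tight sets are distant. By linear programming duality, for each $j$ there is a family $\cT_j$ of tight sets such that
\begin{equation}\label{eq:dual}
w^j=c_j\one+\sum_{T\in\cT_j}\lambda^j_T\chi_T,\qquad c_j\in\mathbb R,\quad\lambda^j_T>0 .
\end{equation}

We claim that each $T\in\cT_j$ satisfies $|T\triangle N_q|\le k-2$ for some $q\in L_j$. The argument adapts the pairing in \citet[Lemma~3.1]{Miz24}. Form a bipartite graph by joining $i\in T$ to $l\notin T$ whenever $w^j_i\le w^j_l$. Suppose that it has a matching with $k-1$ edges. Let $\rho\in\mathbb R^N$ equal $1$ on the matched players in $T$, $-1$ on the other matched players, and $0$ elsewhere. Then $\rho(N)=0$, $\rho(T)=k-1$, and $\rho\cdot w^j\le0$. Every tight set $S$ is nested with $T$ or differs from it in at most $k-1$ players, and in either case $\rho(S)\ge0$. So \eqref{eq:dual} gives $\rho\cdot w^j>0$, a contradiction.

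By K\H{o}nig's theorem, the graph therefore has a vertex cover $Z$ with $|Z|\le k-2$. Outside $Z$, every member of $T$ has larger weight than every nonmember. Hence $T$ agrees outside $Z$ with an upper level set of $w^j$, which proves the claim.

In particular, every $S\in\cT_{n-1}$ satisfies (Q1). To check (Q2), we may assume that $[a,b]=J(|S|)$ is not the root. Choose $j$ such that $a$ and $b$ are consecutive in $L_j$. By the claim, each $T\in\cT_j$ has size at most $a+k-2$ or at least $b-k+2$. Thus $|S\triangle T|\ge k$, and $S$ and $T$ must be nested. By \eqref{eq:dual}, $w^j_i\ge w^j_l$ for all $i\in S$ and $l\notin S$. So $S$ is nested with both $N_a$ and $N_b$, and $a<|S|<b$ gives (Q2).

We have shown $\cT_{n-1}\subseteq\cQ$. By \eqref{eq:dual}, $x^*$ minimizes $w^{n-1}\cdot x$ over $C(v;\cQ)$, so it is the output.

For a general $k$-distant convex game $v$ with a nonempty core, apply this to $v^\eta=v+\eta u_0$ with $\eta>0$. Since $C(v)\subseteq C(v^\eta)$, we obtain $x^\eta\in C(v^\eta)$ that minimizes $w^{n-1}\cdot x$ over $C(v^\eta;\cQ)\supseteq C(v;\cQ)$. The points $x^\eta$ remain bounded as $\eta\to0$. Any limit point lies in $C(v)$ and minimizes $w^{n-1}\cdot x$ over $C(v;\cQ)$. By uniqueness, it is the output.\qed

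\end{document}
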